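\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,22cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\bs}{\mathbf{s}}
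\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Langlands dual cluster varieties and Gross--Siebert mirrors]{Langlands dual cluster varieties and Gross--Siebert mirrors of arbitrary compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz and Bousseau identified the Gross--Siebert mirror of a cluster variety with a degeneration of its Fock--Goncharov dual, for a restricted class of skew-symmetric seeds and for particular compactifications. We prove this identification for every skew-symmetrizable $\cX$ cluster variety and every simple normal crossings compactification of it. We prove the same for $\cA$ cluster varieties of full rank, and for those of any rank with very general coefficients. Some such hypothesis is needed on the $\cA$ side: for the Markov quiver we give two compactifications of one open variety whose mirrors have different structure constants. The main step shows that a log symplectic form forces the relevant log Gromov--Witten invariants to be enumerative, with no positivity assumption on the boundary.
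\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and context}
A seed $\bs$ with skew-symmetrizable exchange matrix $\epsilon$ defines two cluster varieties $\cA_\bs$ and $\cX_\bs$. It also has a Langlands dual seed $\bs^\vee$, with exchange matrix $-\epsilon^T$. The duality of Fock and Goncharov \cite{FG} pairs $\cX_\bs$ with $\cA_{\bs^\vee}$, and $\cA_\bs$ with $\cX_{\bs^\vee}$. Gross, Hacking, Keel and Kontsevich \cite{GHK,GHKK} proposed that this duality is mirror symmetry, and constructed theta functions on cluster varieties from scattering diagrams.

Arg\"uz and Bousseau \cite[Theorems 5.17 and 5.19]{AB} confirmed the proposal for the mirror construction of Gross and Siebert, under three restrictions. The seed is skew-symmetric. In the $\cX$ case, the unfrozen columns of $\epsilon$ are primitive and pairwise distinct, which already excludes the Kronecker quiver. Finally, the compactification is a specific blow-up of a toric variety, adapted to the seed. In this paper we remove all three restrictions for $\cX$ varieties. We do the same for $\cA$ varieties of full rank, and show that the third restriction cannot be removed for all $\cA$ varieties.

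\subsection{Background}
By a \emph{model} of a cluster variety $V$ we mean a smooth projective variety $Y$ with a simple normal crossings (snc) divisor $D$, such that $Y\setminus D$ and $V$ are isomorphic outside codimension two. Then $K_Y+D$ is represented by an effective divisor supported on $D$, which need not be zero. For such a pair, Gross and Siebert \cite{GS1} define an algebra with product
\[
\vartheta_p\vartheta_q=\sum_{r}\sum_{\beta\in NE(Y)}N^\beta_{pqr}\,t^\beta\vartheta_r ,
\]
where the $N^\beta_{pqr}$ are punctured Gromov--Witten invariants. These are virtual counts, and curves with components in $D$ may contribute to them. They are invariant under blow-ups of strata of $D$ \cite{J2}. Two models can also differ by flips, flops and blow-ups with arbitrary centers.

The complement of a seed torus in $V$ has finitely many divisorial components $E_\alpha$. A term of the product above determines a vector $a=(a_\alpha)$ of intersection numbers with these divisors, see \S\ref{sec:GS}. When only non-negative vectors occur, the substitution of $\prod t_\alpha^{a_\alpha}$ for $t^\beta$ gives an algebra over $\kk[\![t_\alpha]\!]$. We call its formal spectrum the \emph{cluster mirror family} of $(Y,D)$. For the models considered in \cite{AB}, it is what they call the HDTV mirror family.

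\subsection{Main results}
Our first result, proved in Theorems \ref{thm:main} and \ref{thm:X}, settles the $\cX$ case.

\begin{mainthm}\label{A}
Let $\bs$ be a skew-symmetrizable seed and let $(Y,D)$ be any model of $\cX_\bs$. The invariants $N^\beta_{pqr}$ are, term by term, the structure constants of the cluster theta functions on $\cA_{\prin,\bs^\vee}$. In particular the cluster mirror family of $(Y,D)$ is defined, and it is isomorphic, together with its theta basis, to the formal degeneration of $\cA_{\bs^\vee}$ given by principal coefficients.
\end{mainthm}

No orbifold version of the mirror construction is needed, since the divisors that resolve quotient singularities can be put in the boundary. For $\cA$ varieties, Theorem \ref{thm:A} gives the following. Here $\cA_{\bs,\lambda}$ denotes the fiber of $\cA_{\prin,\bs}$ with coefficients $\lambda=(\lambda_i)$.

\begin{mainthm}\label{B}
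Let $\bs$ be a skew-symmetrizable seed. Let $V$ be either $\cA_\bs$ with $\bs$ of full rank, or $\cA_{\bs,\lambda}$ with $\bs$ arbitrary and the $\lambda_i$ algebraically independent over $\QQ$. For every model of $V$ the cluster mirror family is defined. After identifying the parameters attached to the same unfrozen index, it is isomorphic, together with its theta basis, to the formal degeneration of $\cX_{\bs^\vee}$ given by principal coefficients.
\end{mainthm}

One would like Theorem \ref{B} for every $\cA_\bs$. Theorem \ref{thm:markov} shows that this is false, even for totally coprime skew-symmetric seeds.

\begin{mainthm}\label{C}
The $\cA$ variety of the Markov quiver has models $(X,D_X)$ and $(Y,D_Y)$ with $X\setminus D_X=Y\setminus D_Y$, and tropical points $p,q,r$, such that $\vartheta_r$ occurs in $\vartheta_p\vartheta_q$ for $X$ but not for $Y$.
\end{mainthm}

The geometric input for Theorems \ref{A} and \ref{B} is Theorem \ref{thm:enum}:

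\begin{mainthm}\label{D}
Let $(Y,D)$ be as in Theorem \ref{A} or \ref{B}. The coefficient of $\vartheta_0$ in a product of two or three theta functions is given by naive counts of maps from a punctured $\PP^1$ to $Y\setminus D$. These counts do not depend on the model.
\end{mainthm}

To prove it we lift stable log maps to a torus bundle carrying a log symplectic form. On a rational tail, the pullback of this form is constant and has almost maximal rank. This is enough to transfer the tail to a standard model, where it must be contracted. In \S\ref{sec:unique} we then recover all structure constants from the coefficients of $\vartheta_0$. The difficulty there is that different models complete the algebra in different directions, and we deal with it by estimating Gram determinants.

\subsection{Related work}
Besides \cite{AB}, the closest result is due to Mandel \cite[Theorems 1.1 and 1.5]{M}. He treats skew-symmetrizable seeds, for orbifold compactifications obtained by blowing up toric varieties. He expresses the coefficients of $\vartheta_0$ in products of cluster theta functions as descendant log invariants, and shows that these are enumerative when the interior contains no complete curve. He does not consider punctured invariants or general models. For smooth affine cluster varieties, Keel and Yu \cite[Theorem 1.19]{KY} compare their non-archimedean mirror with \cite{GHKK}. Johnston \cite{J1} identifies the Keel--Yu mirror with that of Gross and Siebert when the boundary is the support of a nef divisor. Fei \cite{F} computes the Keel--Yu product for smooth affine varieties defined by Laurent phenomenon algebras. Our results require neither affineness nor nefness.

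Several ideas that we use are taken from elsewhere. The strategy of comparing mirror algebras through two-point and three-point traces is that of \cite{M,J1}. The torus bundle of \S\ref{sec:bundle} is a version of $\cA_\prin\to\cX$ from \cite{GHK}. Lemma \ref{lem:free} is the volume form argument for free curves used in \cite{KY}. Bounding loci of rational curves by the rank of a symplectic form is standard for symplectic resolutions, see \cite{K}. The estimate in \S\ref{sec:unique} combines the toric specialization of \cite[Theorem 3.2]{AB} with the determinant method of Bombieri and Pila \cite{BP}. The computation for one standard model, due to \cite{AG,AB}, is an input to our proof.

\medskip
\noindent\emph{Conventions.} The field $\kk$ is algebraically closed of characteristic zero. Points of schemes need not be closed, and $\kappa(y)$ is the residue field at $y$. The divisibility of a nonzero lattice vector $w$ is $|w|$. As in \cite{AB}, the unfrozen rows of an exchange matrix are assumed to be nonzero.

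\section{Cluster varieties and scattering diagrams}

\subsection{Cluster data}
We treat both kinds of cluster variety at once.

\begin{definition}
A \emph{cluster datum} $\bS$ consists of a lattice $L$ of rank $n$, a finite set $I$, and nonzero vectors $u_i\in L$ and $w_i\in L^*$ for $i\in I$, such that
\[
d_i\langle w_i,u_j\rangle=-d_j\langle w_j,u_i\rangle
\]
for some positive integers $d_i$. A tuple $\lambda\in(\kk^\times)^I$ is \emph{generic} if the $\lambda_i$ are algebraically independent over $\QQ$, or if the $w_i$ are linearly independent.
\end{definition}

Let $\TT=\Spec\kk[L^*]$. Let $\TT_i$ be the torus with the same function field whose characters are
\begin{equation}\label{eq:mut}
z^m(1+\lambda_iz^{w_i})^{-\langle m,u_i\rangle},\qquad m\in L^* .
\end{equation}
Gluing $\TT$ and the $\TT_i$ gives a scheme $V=V_\lambda$. We only use its function field and its set of prime divisors, regarded as valuations. These divisors are those of $\TT$, together with the $|w_i|$ components of $\{1+\lambda_iz^{w_i}=0\}\subset\TT_i$ for each $i$. We denote the latter by $E_\alpha$, where
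\[
\alpha\in J=\{(i,j)\mid i\in I,\ 1\le j\le |w_i|\}.
\]
They are pairwise distinct if $\lambda$ is generic or if the $u_i$ are distinct, and these are the only cases we consider. For $\alpha=(i,j)$ put $u_\alpha=u_i$ and $w_\alpha=w_i$, so that $\ord_{E_\alpha}z^m=\langle m,u_\alpha\rangle$. For $a\in\ZZ^J$ put $u_a=\sum a_\alpha u_\alpha$. The invariant volume form $\varpi$ of $\TT$ extends to a nowhere vanishing form on $V$.

\begin{example}\label{ex:seeds}
Let $\bs$ be a seed with index set $\overline I$, unfrozen set $I$ and exchange matrix $\epsilon$, in the conventions of \cite[\S2]{GHK}. Take $L=\ZZ^{\overline I}$, with standard basis $(e_i)$. The mutations at $\bs$ are given by \eqref{eq:mut}, with $\lambda_i=1$, for the data
\[
\cX:\quad u_i=(\epsilon_{ji})_{j},\ \ w_i=e_i^*;\qquad\qquad
\cA:\quad u_i=e_i,\ \ w_i=(\epsilon_{ij})_{j}.
\]
The seed has \emph{full rank} if the rows $(\epsilon_{ij})_j$, $i\in I$, are linearly independent. By \cite[Theorem 3.9]{GHK}, $V$ agrees outside codimension two with $\cX_\bs$ in the first case. In the second it agrees with $\cA_\bs$ if $\bs$ is totally coprime, which holds in full rank. For algebraically independent $\lambda_i$, the second datum gives $\cA_{\bs,\lambda}$ for every seed. Thus all the varieties in Theorems \ref{A} and \ref{B} come from data with generic $\lambda$.
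\end{example}

\subsection{Scattering diagrams and theta functions}
We follow \cite[\S1]{AB}. Let $\foD_\bS$ be the consistent completion, in $L_\RR$ and over $\NN^J$, of the walls
\[
(w_\alpha^\perp,\ 1+t_\alpha z^{u_\alpha}),\qquad \alpha\in J .
\]
It is obtained by adding outgoing walls, and is unique up to equivalence \cite[Theorem 5.6]{AG}. Its wall functions are series in the monomials $t^az^{u_a}$. Terms with $a\ne0$ and $u_a=0$ are never created, because two wall-crossing vector fields with opposite exponents commute. The theta functions $\vartheta_p$, $p\in L$, span a commutative associative algebra with product
\begin{equation}\label{eq:c}
\vartheta_p\vartheta_q=\sum_{a\in\NN^J}c(p,q;a)\,t^a\,\vartheta_{p+q+u_a},\qquad c(p,q;0)=1 .
\end{equation}
We set $c(p,q;a)=0$ for $a\in\ZZ^J\setminus\NN^J$.

A datum $\widetilde\bS=(\widetilde L,\tilde u_i,\tilde w_i)$ \emph{covers} $\bS$ if we are given a surjection $\pi\colon\widetilde L\to L$ with $\pi(\tilde u_i)=u_i$ and $\tilde w_i=w_i\circ\pi$. The following is the argument of \cite[\S5.2]{AB}.

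\begin{lemma}\label{lem:cover}
If $\widetilde\bS$ covers $\bS$, then $\tilde c(p,q;a)=c(\pi p,\pi q;a)$.
\end{lemma}

\begin{proof}
Factor the walls of $\foD_\bS$ so that each function is a series in one monomial $t^az^{u_a}$. Replace each support by its preimage under $\pi$, and $u_a$ by $\tilde u_a$. In a splitting $\widetilde L=L\oplus\ker\pi$, this multiplies each $t_\alpha$ by a monomial which all wall-crossings fix. The new diagram is therefore consistent. Outgoing walls remain outgoing, so it is $\foD_{\widetilde\bS}$. Projection is a bijection between broken lines with given asymptotic direction and endpoint, and it preserves their coefficients.
\end{proof}

\section{Models and their Gross--Siebert mirrors}

\subsection{Models and curve classes}
A \emph{model} of $V$ is a smooth projective variety $Y$ with function field $\kk(\TT)$ and an snc divisor $D=\sum D_j$, such that $Y\setminus D$ and $V$ have the same prime divisors. We write $E_\alpha$ also for the closure in $Y$.

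The form $\varpi$ is a section of $\cO(K_Y+D)$ with zeros only on $D$. A component $D_j$ is \emph{good} if $\varpi$ has a pole along it. A stratum is good if it lies only on good components. The theta functions of \cite{GS1} are indexed by the integral monomial valuations along good strata. These are the integral valuations of log discrepancy zero for $\varpi$, so they are the toric valuations
\[
\nu_p\Big(\sum b_mz^m\Big)=\min_{b_m\neq0}\langle m,p\rangle,\qquad p\in L,
\]
see \cite[\S1]{GHK}. For a divisor $F$ on $Y$, let $\nu_p(F)$ be the value of $\nu_p$ on a local equation of $F$ at the center of $\nu_p$.

The group $\Pic Y$ is the group of divisors supported on $D\cup\bigcup E_\alpha$, modulo the divisors of characters. Given $\bp=(p_1,\dots,p_s)\in L^s$ and $a\in\ZZ^J$, put $r=\sum p_i+u_a$. The functional
\begin{equation}\label{eq:beta}
F\longmapsto\sum_i\nu_{p_i}(F)-\nu_r(F)+\sum_\alpha a_\alpha\ord_{E_\alpha}F
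\end{equation}
vanishes on divisors of characters. It therefore defines a curve class $\beta_Y(\bp;a)\in\Hom(\Pic Y,\ZZ)$. We call $(\bp;a)$ \emph{balanced} if $r=0$.

\begin{lemma}\label{lem:push}
Let $\widetilde\bS$ cover $\bS$, possibly with $\widetilde\bS=\bS$. Let $Z$ and $Y$ be models of $\widetilde V_\lambda$ and $V_\lambda$ such that the rational map $Z\dashrightarrow Y$ is a morphism. Then it pushes $\beta_Z(\bp;a)$ forward to $\beta_Y(\pi\bp;a)$.
\end{lemma}

\begin{proof}
The valuations $\nu_p$ and $\ord_{\widetilde E_\alpha}$ restrict to $\nu_{\pi p}$ and $\ord_{E_\alpha}$. Apply \eqref{eq:beta} to the pullback of $F$.
\end{proof}

We call a model \emph{adapted} if no $E_\alpha$ contains a good stratum, that is, if $\nu_p(E_\alpha)=0$ for all $p$ and $\alpha$. In that case each character is a unit times a monomial at the generic point of each good stratum. The cones of good strata thus map linearly to $L_\RR$. Since this map is bijective on integral points, they form a complete unimodular fan $\Sigma_Y$. The numbers $\nu_p(D_j)$ are the coordinates of $p$ in this fan, and $\beta_Y(\bp;a)\cdot E_\alpha=a_\alpha$.

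Every model has an adapted log modification. Indeed, the value of a monomial valuation on $E_\alpha$ is a piecewise linear function of its weights. Choose a smooth projective subdivision of the cone complex of $(Y,D)$ on whose cones these functions are linear. The strict transform of $E_\alpha$ then has value zero.

\subsection{The intrinsic mirror algebra}\label{sec:GS}
We use the following results for a model $(Y,D)$.

\begin{enumerate}
\item[(GS1)] The numbers $N^\beta_{pqr}$, for $p,q,r\in L$, define a commutative associative algebra with unit $\vartheta_0$. They vanish unless $\beta$ is effective and $\beta\cdot D_j=(\nu_p+\nu_q-\nu_r)(D_j)$ for all $j$ \cite[Theorem 1.12 and \S1.3]{GS1}.
\item[(GS2)] For $s=2,3$, the coefficient of $t^\beta\vartheta_0$ in $\vartheta_{p_1}\cdots\vartheta_{p_s}$ is the integral of $\psi_{x_0}^{s-2}$ over the virtual class of genus zero stable log maps of class $\beta$, with contact orders $0,p_1,\dots,p_s$ at $x_0,\dots,x_s$, sending $x_0$ to a general point of $Y\setminus D$ \cite[Theorem 9.3]{GS1}.
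\item[(GS3)] For a log modification $Y'\to Y$, pushing forward curve classes takes the product of $Y'$ to that of $Y$ \cite[\S10]{J2}.
\end{enumerate}

Suppose that $N^\beta_{pqr}\neq0$, and put $a_\alpha=\beta\cdot E_\alpha-(\nu_p+\nu_q-\nu_r)(E_\alpha)$. Intersecting $\beta$ with divisors of characters and using (GS1), we find $r=p+q+u_a$ and $\beta=\beta_Y(p,q;a)$. So the whole product is recorded by the array
\[
N_Y(p,q;a):=N^{\beta_Y(p,q;a)}_{p,\,q,\,p+q+u_a},\qquad p,q\in L,\quad a\in\ZZ^J .
\]
By (GS3) and Lemma \ref{lem:push}, this array is unchanged by log modifications.

An array $N\colon L\times L\times\ZZ^J\to\kk$ is \emph{$Y$-effective} if $N(p,q;a)\ne0$ implies that $\beta_Y(p,q;a)$ is effective. If $N$ is $Y$-effective, or supported on $a\in\NN^J$, the sum
\[
N(p_1,p_2,p_3;a):=\sum_{a'+a''=a}N(p_1,p_2;a')\,N(p_1+p_2+u_{a'},p_3;a'')
\]
is finite. The \emph{traces} of $N$ are the numbers $N(\bp;a)$ for balanced $(\bp;a)$ with $s=2,3$. For $N=N_Y$ they are the invariants in (GS2).

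\subsection{Standard models}
Suppose that the $u_i$ are part of a basis of $L$, and let $\lambda$ be arbitrary. Choose a smooth projective fan containing the rays $\RR_{\ge0}u_i$, such that no cone contains two of them and each $w_i^\perp$ is a union of cones. For each $i$, blow up the closure of $\{1+\lambda_iz^{w_i}=0\}$ in the toric divisor of $u_i$. With the strict transform of the toric boundary, this is an adapted model $(X,D_X)$ with $K_X+D_X=0$ \cite[\S3.2]{GHK}. We call it a \emph{standard model}.

The interior of $X$ contains no complete curve. Indeed, it is the union of $\TT$ and of the disjoint affine varieties $E_\alpha\setminus D_X$. A character $z^m$ with $\langle m,u_i\rangle=1$ for all $i$ is regular on it and vanishes exactly off $\TT$. This function is constant on a complete curve, which would therefore lie in one affine piece.

\begin{theorem}[Arg\"uz--Gross, Arg\"uz--Bousseau]\label{thm:standard}
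For a standard model, $N_X=c$.
\end{theorem}

\begin{proof}
The centers of the blow-up are disjoint smooth hypersurfaces of toric divisors, transverse to the strata, as required in \cite{AG}. By \cite[Theorems 2.2 and 3.5]{AB}, the classes in the theta product of the canonical scattering diagram meet each $E_\alpha$ non-negatively, and replacing $t^\beta$ by $\prod t_\alpha^{\beta\cdot E_\alpha}$ gives the theta product of the HDTV diagram. That diagram is $\foD_\bS$ by \cite[\S4.2]{AB}. The computation there treats one hypersurface at a time and does not use skew-symmetry. Finally, the canonical scattering diagram computes the $N^\beta_{pqr}$ \cite[Theorem C]{GS2}.
\end{proof}

\section{Enumerative geometry of cluster varieties}\label{sec:enum}

In this section $\lambda$ is generic. We may assume that the $\lambda_i$ are algebraically independent. For if the $w_i$ are linearly independent, then translations of $\TT$ identify all the $V_\lambda$, and we are free to enlarge $\kk$ and change $\lambda$. Neither operation changes the invariants. Fix an algebraically closed subfield $\kk_0\subset\kk$ over which the $\lambda_i$ form a transcendence basis. Until \S\ref{sec:naive}, all differentials are taken over $\kk_0$.

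\subsection{A log symplectic torus bundle}\label{sec:bundle}
Put $L_1=L\oplus\ZZ^I$ and $\ell=n+|I|$. We regard $L_1^*$ as the group of monomials in the $z^m$ and the $\lambda_i$. Let $w_i'\in L_1^*$ correspond to $\lambda_iz^{w_i}$. The vectors $n_i=d_iw_i'$ are linearly independent. Complete them to a basis $(n_b)$ of $L^*_{1,\QQ}$, and let $M$ be the lattice it spans. The datum
\[
\widetilde L=L\oplus M,\qquad \tilde u_i=(u_i,n_i),\qquad\tilde w_i=(w_i,0)
\]
covers $\bS$, and the $\tilde u_i$ are part of a basis. Let $\widetilde V$ be its variety, with the same $\lambda$, and fix a standard model $(X,D_X)$ of $\widetilde V$.

For any model $(P,D_P)$ of $\widetilde V$, the sheaf $\Omega_P:=\Omega^1_{P/\kk_0}(\log D_P)$ is locally free of rank $\dim P+|I|=2\ell$.

\begin{lemma}\label{lem:sigma}
There is a rational $2$-form $\sigma$ which is a global section of $\bigwedge^2\Omega_P$ on every model $P$ of $\widetilde V$, and which is everywhere non-degenerate on $X$.
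\end{lemma}

\begin{proof}
The matrix $\langle n_j,u_i\rangle$ is skew-symmetric. Hence there is a skew form $\{\,,\}$ on $M_\QQ$ with $\{n_i,\cdot\}=\langle\cdot,u_i\rangle$ for $i\in I$. The form
\[
\sigma\big((l,m),(l',m')\big)=\langle m,l'\rangle-\langle m',l\rangle+\{m,m'\}
\]
on $L_1\oplus M$ is non-degenerate, and $\sigma(\tilde u_i,\cdot)=d_iw_i'$. View it as a $2$-form with constant coefficients in the logarithmic differentials of the characters and of the $\lambda_i$. The substitution \eqref{eq:mut} changes it by a multiple of
\[
\dlog(1+\lambda_iz^{w_i})\wedge\dlog(\lambda_iz^{w_i})=0 .
\]
So $\sigma$ is regular along every divisor of $\widetilde V$. Being a combination of forms $\dlog g\wedge\dlog g'$, it is logarithmic along every other divisor. Finally $\sigma^\ell$ is a nonzero multiple of $\widetilde\varpi\wedge\bigwedge_i\dlog\lambda_i$, and $\widetilde\varpi$ trivializes $K_X+D_X$.
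\end{proof}

A model $Y$ of $V$ gives a model $P_Y$ of $\widetilde V$ as follows. Put $E_b=\sum_jE_{(b,j)}$ for $b\in I$, and $E_b=0$ for the other basis indices. Let $P_Y$ be the fiber product over $Y$ of the bundles $\PP(\cO\oplus\cO(E_b))$. Its boundary consists of the preimage of $D$ and the two distinguished sections of each factor. The character $y_b$ dual to $n_b$ is a rational fiber coordinate vanishing to order one over $E_b$. Formula \eqref{eq:mut} shows that the interior has the same divisors as $\widetilde V$.

\subsection{Log tangent spaces}
For a point $y$ of a model or of a log curve, let $T_y$ be the dual of the fiber of the log cotangent sheaf. It has subspaces
\[
T_y^{\trop}\subset T_y^{\parallel}\subset T_y .
\]
The first consists of the vectors killing $dh$ for all $h\in\cO_y$, and the second of those killing $dh$ for $h$ in the maximal ideal. In local coordinates one sees that $T^\trop_y$ is the $\kappa(y)$-span of the cone of $y$ in the tropicalization, and that $T_y^\parallel/T_y^\trop=\Der(\kappa(y)/\kk_0)$. The differential of a log morphism respects both subspaces. It is surjective on these quotients, since derivations extend along field extensions in characteristic zero.

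\begin{lemma}\label{lem:lin}
Let $\psi$ be a linear map to a symplectic space $(W,\sigma)$ of dimension $2\ell$, such that $\psi^*\sigma$ has rank at least $2\ell-2$. Then $\psi(\ker\psi^*\sigma)$ has dimension at most one. If it is nonzero, the image of $\psi$ is a hyperplane.
\end{lemma}

\begin{proof}
This space is the radical of $\sigma$ on the image of $\psi$. If it has dimension $e$ and the image has codimension $e'$, then $e\le e'$, and the rank is $2\ell-e-e'$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $P$ be a model of $\widetilde V$ and let $y\in P$. Suppose that the restriction of $\sigma$ to $T^\parallel_y$ has rank at least $2\ell-2$ and contains $T_y^\trop$ in its kernel. Then the birational map $\varphi\colon P\dashrightarrow X$ is defined at $y$.
\end{lemma}

\begin{proof}
The form descends to a form $\sigma_y$ on $\Der(\kappa(y)/\kk_0)$, a space of dimension $2\ell-\operatorname{codim}y$. So $y$ has codimension at most two, and only codimension two needs an argument. Resolve $\varphi$ over the regular surface $\Spec\cO_{P,y}$ by blowing up closed points. By Zariski's main theorem, it suffices to show that every exceptional curve $G$ is contracted by the map to $X\times\Spec\cO_{P,y}$.

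Let $T_G$ be the log tangent space at the generic point of $G$, for the log structure defined by $G$. It maps into $T_y^\parallel$ and onto $\Der(\kappa(y)/\kk_0)$, after extending scalars. So $\sigma$ on $T_G$ is the pullback of $\sigma_y$, and has rank $2\ell-2$. Its kernel contains a generator $\varepsilon$ of $T_G^\trop$ and a lift $\xi$ of a nonzero derivation of $\kappa(G)/\kappa(y)$. Let $x\in X$ be the image of the generic point of $G$. We must show that $\xi$ kills $\kappa(x)$.

If $x\in D_X$, then $\varepsilon$ maps to a nonzero vector of $T_x^\trop$. By Lemma \ref{lem:lin} the image of $\xi$ is a multiple of this vector, so $\xi$ kills $\kappa(x)$. Suppose that $x\notin D_X$ and that $\xi$ has nonzero image. By Lemma \ref{lem:lin}, $T_x^\parallel$ contains a hyperplane, so $x$ has codimension at most one. Then $G$ is a divisor of $X\setminus D_X$, hence of $P$. This is impossible, as $G$ is exceptional over $P$.
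\end{proof}

\subsection{Degenerate curves through the generic point}
Let $K\supset\kk$ be algebraically closed and of finite transcendence degree. Let $S$ be the standard log point over $K$, with log cotangent space $\Omega_S=\Omega_K\oplus K\dlog\mathfrak s$. For a genus zero log curve $C/S$ there is an exact sequence
\[
0\longrightarrow\textstyle\bigwedge^m\Omega_S\otimes\cO_C\longrightarrow\bigwedge^m\Omega_C\longrightarrow\omega_C^{\log}\otimes\bigwedge^{m-1}\Omega_S\longrightarrow0 .
\]
We call the image of a form on the right its \emph{vertical part}. A tangent vector is \emph{vertical} if it kills $\Omega_S$.

A \emph{tail} is a connected subcurve without marked points which meets the rest of $C$ in one node. The sheaf $\omega_C^{\log}$ has no sections on a tail. Consequently:
\begin{equation}\label{eq:const}
\text{a global log $m$-form restricts on a tail to a constant element of $\textstyle\bigwedge^m\Omega_S$.}
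\end{equation}

Let $x_0,\dots,x_s$ be the marked points, with $s\in\{2,3\}$, and let $C_0$ be the component containing $x_0$. A \emph{branch} is the closure of a connected component of $C\setminus C_0$. An \emph{end} is a point of $C_0$ which either is one of $x_1,\dots,x_s$ or lies on a branch containing one of them.

\begin{proposition}\label{prop:contract}
Let $P$ be a model of $\widetilde V$. Let $f\colon C\to P$ be a log map over $\kk$, not necessarily stable, which sends $x_0$ to the generic point. If there are three ends, assume that their cross-ratio $\chi$ with $x_0$ is transcendental over $\kk(P)\subset K$. Then $f$ contracts every branch with at most one marked point. If there is only one end, $f$ also contracts $C_0$.
\end{proposition}

\begin{proof}
\emph{Step 0: transversality.} Choose a smooth projective subdivision of the cone complex of $P$ in which the image of each cone of $C$ is a union of cones. After a ramified base change of $S$, the map lifts to the resulting model, with chains of rational curves inserted at nodes and marked points; see \cite{AW}. This does not change $C_0$ or its ends, and it suffices to treat the lift. We may thus assume that every cone of $C$ maps onto a cone of $P$. At every closed point $c$, we then have surjections
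\begin{equation}\label{eq:transv}
df\colon T_c^\trop\twoheadrightarrow T^\trop_{f(c)}\otimes K,\qquad
df\colon T_c^\parallel\twoheadrightarrow T^\parallel_{f(c)}\otimes K .
\end{equation}

\emph{Step 1: the main component.} The generic point of $C_0$ maps to the interior. So $\sigma_0=(f|_{C_0})^*\sigma$ is an ordinary rational $2$-form on $C_0/\kk_0$, with at most logarithmic poles at the special points. By \eqref{eq:const} its residue vanishes wherever a tail is attached. Hence $\sigma_0$ is regular away from the ends.

Choose a coordinate $w$ on $C_0$ in which $x_0$ and the ends lie among $0,\infty,1$, and $\chi$ if there are three ends. Choose derivations $\delta_1,\dots,\delta_{2\ell}$ of $K/\kk_0$ which extend a basis of $\Der(\kk(P)/\kk_0)$, and which kill $\chi$ in the latter case. Extend them by $\delta_jw=0$. They are vector fields on $C_0$ which are logarithmic at the ends. Therefore $\sigma_0^\ell(\delta_1,\dots,\delta_{2\ell})$ is a regular function on $C_0\cong\PP^1_K$. It is nonzero at $x_0$, so
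\begin{equation}\label{eq:unit}
\sigma_0^\ell(\delta_1,\dots,\delta_{2\ell})\in K^\times .
\end{equation}

If there is only one end $y$, the vertical part of $\sigma_0$ is a section of $\omega_{C_0}(y)\otimes\Omega_K$, hence zero. At the generic point $df$ is surjective and $\sigma$ is non-degenerate, so $df(\partial_w)=0$. Thus $C_0$ is contracted.

\emph{Step 2: tails.} Let $B$ be a tail attached at $y\in C_0$. By \eqref{eq:const}, $f^*\sigma$ is a constant $\eta$ on $B$. We compute it at $y$, using a local coordinate $v$ on $C_0$. Since $\sigma_0$ is regular at $y$, and $dv=v\dlog v$ vanishes in the log cotangent space, we get $\eta\in\bigwedge^2\Omega_K$. More precisely, $\eta$ is the restriction of $\sigma_0$ to the hyperplane $\{dv=0\}$ in the ordinary tangent space of $C_0/\kk_0$ at $y$. By \eqref{eq:unit}, $\sigma_0$ has rank $2\ell$ there. So $\eta$ has rank at least $2\ell-2$, and at every point of $B$ its kernel contains the vertical and the tropical vectors.

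By \eqref{eq:transv}, the image of each closed point of $B$ satisfies the hypotheses of Lemma \ref{lem:extend}. So $g=\varphi\circ f$ is defined near $B$. It is a log map to $X$, because the divisor $\varphi^*D_X$ is supported on $D_P$.

Consider a component of $B$ which $g$ maps into $D_X$. At its generic point, a generator of the tropical line maps to a nonzero tropical vector. By Lemma \ref{lem:lin}, vertical vectors map to multiples of that vector. They therefore kill all functions pulled back from $X$, and $g$ contracts the component. It follows that $g^*\cO(D_X)$ has non-negative degree on every component of $B$.

The degree on a component is also the sum of the outgoing slopes of the piecewise linear function defined by $D_X$. Summing over $B$ gives $-e$, where $e\ge0$ is the order of contact of $g|_{C_0}$ with $D_X$ at $y$. So $e=0$ and all these degrees vanish. A component which is not contracted would thus be a complete curve in the interior of $X_K$, and there is none. Hence $g$ contracts $B$ to a $K$-point lying over some $x\notin D_X$.

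The ordinary differential of $g|_{C_0}$ at $y$ is surjective, since $\sigma_0$ has rank $2\ell$. It maps the hyperplane $\{dv=0\}$ into $T_x^\parallel$. So $x$ has codimension at most one, and $\varphi^{-1}$ is defined at $x$. Therefore $f=\varphi^{-1}\circ g$ contracts $B$.

\emph{Step 3: branches with one marked point.} We first make an observation. Suppose that $f^*\sigma$ is a constant of rank $2\ell$ on a connected subcurve. Then its kernel equals $\ker df$ at every point, and contains the vertical vectors. So the subcurve is contracted, and the contact orders at all its special points are zero.

Let $B$ be a branch with one marked point, attached at the end $y$. By \eqref{eq:unit}, $df$ is surjective at $y$ and $\sigma$ is non-degenerate at $f(y)$. The space of sections of $\omega_C^{\log}$ on $B$ has one generator $\gamma$. It has residues $\pm1$ along the chain of components from $y$ to the marked point, and it vanishes elsewhere. If $f(y)\notin D_P$, then $\sigma_0$ has no residue at $y$. So $f^*\sigma$ has zero vertical part on $B$, and the observation applies.

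Suppose that $f(y)\in D_P$. The vertex of $C_0$ maps to the origin, so by Step 0 the cone of $f(y)$ is a ray. Since $T_y=T_y^\parallel$ and $df$ is surjective, $f(y)$ is the generic point of a component $F$ of $D_P$. Write the vertical part of $f^*\sigma^\ell$ on $B$ as $\gamma\otimes\rho$. Up to sign $\rho$ is the residue of $\sigma_0^\ell$ at $y$, so $\rho\in\bigwedge^{2\ell-1}\Omega_K$. Moreover $\rho\neq0$, because $df$ is surjective at $y$ and sends a vertical generator to the nonzero contact order.

At the generic point of a component of the chain, let $\xi$ be the vertical vector with $\gamma(\xi)=1$, and let $\varepsilon$ generate the tropical line. Then
\[
\iota_\xi f^*\sigma^\ell=\rho\ne0,\qquad \iota_\varepsilon\iota_\xi f^*\sigma^\ell=0 .
\]
The first relation shows that $df$ is surjective and that $\sigma^\ell\neq0$ at the image point. The second then shows that $df(\xi)$ and $df(\varepsilon)$ are linearly dependent. If the component maps into $D_P$, then $df(\varepsilon)$ is a nonzero tropical vector, and the component is contracted as in Step 2.

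The edge at $y$ has positive slope along the ray of $F$. So the first component of the chain maps into $F$, and is contracted to its generic point. By \eqref{eq:transv}, $df$ is surjective at each node on this component. Any tail attached there has $f^*\sigma$ of rank $2\ell$, so it is contracted and has contact order zero. By balancing, the next edge of the chain has the same positive slope. The argument now repeats along the chain, and $B$ is contracted.
\end{proof}

\subsection{Naive counts}\label{sec:naive}
From now on tangent spaces are taken over $\kk$. Let $(Y,D)$ be a model of $V$ and let $(\bp;a)$ be balanced. Let $K$ be an algebraic closure of $\kk(\TT)$ if $s=2$, and of $\kk(\TT)(\chi)$ if $s=3$. Place $x_0,\dots,x_s$ at the first $s+1$ of the points $0,\infty,1,\chi$ of $\PP^1_K$. Define $\cC(\bp;a)$ to be the set of $\kk$-morphisms
\[
f\colon\PP^1_K\setminus\{x_1,\dots,x_s\}\longrightarrow Y\setminus D
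\]
such that $f(x_0)$ is the tautological $K$-point, $\ord_{x_i}f^*z^m=\langle m,p_i\rangle$ for all $i\geq1$ and $m$, and $\deg f^*E_\alpha=a_\alpha$ for all $\alpha$.

\begin{lemma}\label{lem:free}
Let $f\colon\PP^1_K\to Y$ send $x_0$ to the tautological point, with $f^{-1}(D)\subset\{x_1,\dots,x_s\}$. Then $f^*T_Y(-\log D)$ is trivial. Each $x_i$ maps to the generic point of a good stratum, possibly $Y$ itself, and every other point maps to a point of codimension at most one. In particular $\cC(\bp;a)$ does not depend on the model.
\end{lemma}

\begin{proof}
Extend a basis of $\Der(\kk(\TT)/\kk)$ to derivations $\delta_1,\dots,\delta_n$ of $K$, killing $\chi$ if $s=3$, and then to $\PP^1_K$. The $df(\delta_j)$ are sections of $f^*T_Y(-\log D)$. Evaluating $\varpi$ on them gives a regular function which is nonzero at $x_0$, hence a nonzero constant. So they trivialize the bundle, and $f$ avoids the zeros of $\varpi$. At $x_i$ all the $\delta_j$ lie in $T^\parallel_{x_i}$, so $T^\parallel_{f(x_i)}=T_{f(x_i)}$. At any other closed point $c$, the subspace $T_c^\parallel$ is a hyperplane, so $T^\parallel_{f(c)}$ has codimension at most one. Finally, the interiors of two models share an open subset containing all their points of codimension at most one.
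\end{proof}

\begin{theorem}\label{thm:enum}
Let $\lambda$ be generic and let $Y$ be a model of $V_\lambda$. For balanced $(\bp;a)$ with $s=2,3$,
\[
N_Y(\bp;a)=\#\,\cC(\bp;a)=c(\bp;a).
\]
\end{theorem}

\begin{proof}
We may assume that $Y$ is adapted. Let $\mathcal M$ be the moduli stack of stable log maps in (GS2), of class $\beta_Y(\bp;a)$ and without the point constraint. Take a geometric point of $\mathcal M$ over the generic point of $Y$. Pull it back to a standard log point, obtaining $f\colon C\to Y$.

We lift $f$ to $P_Y$. For each $b$ there is an integral piecewise linear function on the dual graph of $C$ whose line bundle has the multidegree of $f^*\cO(E_b)$, which vanishes at the vertex of $C_0$, and which has slope zero on all legs except $x_1$. Indeed the graph is a tree, so one can solve for the slopes starting from the leaves and ending at $x_1$. The two line bundles are isomorphic because $C$ has genus zero. Subdivide the graph where the function changes sign, after a base change if necessary. An isomorphism of the two bundles then defines a log lift to the $b$-th $\PP^1$-bundle; compare \cite{RW}. Rescale these isomorphisms by new independent transcendentals. Then $x_0$ maps to the generic point of $P_Y$, and a cross-ratio transcendental over $\kk(Y)$ remains so over $\kk(P_Y)$. Thus the conclusions of Proposition \ref{prop:contract} hold for $f$.

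If there were only one end, then $C_0$ and its tails would be contracted, contradicting stability. So there are at least two ends, and $C_0$ survives in the stabilization of $(C,x_0,\dots,x_s)$. The same holds over a dense open subset of $Y$. For $s=3$ it follows that $\psi_{x_0}$ is there the pullback of the class of a point of $\overline M_{0,4}$. By (GS2), $N_Y(\bp;a)$ is therefore the virtual degree of a general fiber of
\[
\mathcal M\longrightarrow Y\times\overline M_{0,s+1}.
\]

Over the generic point of the target the stabilized curve is smooth, so each branch has at most one marked point. Proposition \ref{prop:contract} and stability show that there are no branches. By Lemma \ref{lem:free}, and because $Y$ is adapted, the geometric generic fiber is $\cC(\bp;a)$. At these maps there are no automorphisms, and $f^*T_Y(-\log D)(-x_0)$ has no cohomology. So the morphism is \'etale there and the virtual class is the fundamental class. This proves the first equality.

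Choose lifts $\tilde p_i\in\widetilde L$ of the $p_i$ with $(\tilde\bp;a)$ balanced. To lift $f\in\cC(\bp;a)$ to an element of $\cC(\tilde\bp;a)$ is to give, for each $b$, a rational function $y_b$ on $\PP^1$ with prescribed divisor and prescribed value at $x_0$. The divisor has degree zero by balancing, so there is exactly one lift. Enlarging $K$ does not change the finite set $\cC(\bp;a)$. The first equality for $X$, Theorem \ref{thm:standard} and Lemma \ref{lem:cover} now give
\[
\#\,\cC(\bp;a)=\#\,\cC(\tilde\bp;a)=N_X(\tilde\bp;a)=\tilde c(\tilde\bp;a)=c(\bp;a).\qedhere
\]
\end{proof}

\section{Recovering the product from the traces}\label{sec:unique}

Over $\kk[\![t_\alpha]\!]$ the trace pairing is non-degenerate, as one sees from terms of lowest order in $t$ \cite[Theorem 3.2]{AB}. For a general model we do not yet know that the exponents $a$ are bounded below, so there may be no term of lowest order. The next proposition avoids this problem.

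\begin{proposition}\label{prop:unique}
Let $Y$ be an adapted model such that $c$ is $Y$-effective. If $N$ is a $Y$-effective array with the same traces as $c$, then $N=c$.
\end{proposition}

\begin{proof}
Fix an ample divisor $A$ supported on $D\cup\bigcup E_\alpha$. Put $\Lambda=\kk[t_\alpha:\alpha\in J]$, with fraction field $Q$. Let $R^\Lambda$ be the $\tau$-adic completion of $\bigoplus_{p\in L}\Lambda[\tau]\vartheta_p$, with product
\[
\vartheta_p\vartheta_q=\sum_a c(p,q;a)\,\tau^{A\cdot\beta_Y(p,q;a)}\,t^a\,\vartheta_{p+q+u_a}.
\]
The sum converges because there are finitely many effective classes of bounded degree. The product is associative because \eqref{eq:c} is, and because the classes \eqref{eq:beta} add. Define $R$ in the same way with $Q$ in place of $\Lambda$.

We have $\beta_Y(p,q;a)=0$ exactly when $a=0$ and $p,q$ lie in a common cone of $\Sigma_Y$. So $R/\tau R$ is the Stanley--Reisner ring $Q[\Sigma_Y]$. It is reduced, with one $n$-dimensional component for each maximal cone. In $R^\Lambda$ we also have
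\begin{equation}\label{eq:toric}
\vartheta_p\vartheta_q\equiv\tau^{(\nu_p+\nu_q-\nu_{p+q})(A)}\,\vartheta_{p+q}\pmod{(t_\alpha)_\alpha}.
\end{equation}

Let $\Tr\colon R\to Q[\![\tau]\!]$ be the coefficient of $\vartheta_0$, and let
\[
\cI=\{f\in R\mid\Tr(fg)=0\text{ for all }g\in R\}.
\]
This is an ideal, and $\tau f\in\cI$ implies $f\in\cI$. Since $N$ and $c$ have the same traces, $\cI$ contains
\[
\sum_a(N-c)(p,q;a)\,\tau^{A\cdot\beta_Y(p,q;a)}\,t^a\,\vartheta_{p+q+u_a}
\]
for all $p,q$. It therefore suffices to prove that $\cI=0$.

\emph{Step 1: $R$ embeds in each of its charts.} For a cone $\rho\in\Sigma_Y$, let $R_\rho$ be obtained by inverting the theta functions of its generators and completing $\tau$-adically. Define $R_\rho^\Lambda$ likewise. These rings are $\tau$-torsion free.

Let $\rho$ have codimension one, with adjacent maximal cones $\rho^\pm$ and additional generators $m^\pm$. Let $z_1,\dots,z_{n-1}$ be the theta functions of the generators of $\rho$, and put $O=\Lambda[z_1^{\pm1},\dots,z_{n-1}^{\pm1}][\![\tau]\!]$. For any $x,y\in R_\rho^\Lambda$ congruent to $\vartheta_{m^+},\vartheta_{m^-}$ modulo $\tau$, the elements $1,x^k,y^k$, $k\ge1$, form a topological $O$-basis. Expand
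\[
xy=h+xg_1(x)+yg_2(y),\qquad h\in O .
\]
Here $g_1$ and $g_2$ are divisible by $\tau$, and $(x-g_2)(y-g_1)=h+g_1g_2$. Replacing $x,y$ by these two factors at least doubles the least $\tau$-order of $g_1,g_2$. Start with $x=\vartheta_{m^+}$ and $y=\vartheta_{m^-}$, and pass to the limit. We obtain $xy=h\in O$.

We claim that $h\ne0$. The vector $m^++m^-$ lies in the span of $\rho$. By \eqref{eq:toric}, the initial product $xy$ is, modulo the $t_\alpha$, a power of $\tau$ times a Laurent monomial in the $z_j$. So all the corrections vanish modulo the $t_\alpha$, and $h$ reduces to that monomial.

Now pass from $\Lambda$ to $Q$. The ring $R_{\rho^+}$ has topological basis $x^k$, $k\in\ZZ$, and the map $R_\rho\to R_{\rho^+}$ sends $y^k$ to $h^kx^{-k}$. It is therefore injective, and so is $R_\rho\to R_{\rho^-}$. Hence the kernel of $R\to R_\zeta$ is the same for all maximal cones $\zeta$. A nonzero element of this kernel, divided by the largest possible power of $\tau$, would give a nonzero element of $Q[\Sigma_Y]$ vanishing on every component. So the kernel is zero.

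\emph{Step 2: a nonzero $\cI$ lowers the dimension.} Suppose that $0\ne f\in\cI$. Fix a maximal cone $\zeta$, and let $\theta$ be the product of the theta functions of its generators. By Step 1, $f$ has finite $\tau$-order $e$ in $R_\zeta$. For large $k$, the element $\theta^kf$ is divisible by $\tau^e$ in $R$. The quotient lies in $\cI$, and its reduction is nonzero on the component of $\zeta$. Therefore $R/(\cI+\tau R)$ has Krull dimension less than $n$.

Put $\|p\|=\nu_p(D)$. Modulo $\tau$, the function $\vartheta_p$ is a monomial of degree $\|p\|$ in the generators of $Q[\Sigma_Y]$. Choose $\mathcal B\subset L$, greedily in order of increasing $\|p\|$, so that the $\vartheta_b$ for $b\in\mathcal B$ form a basis of $R/(\cI+\tau R)$. The dimension bound gives
\begin{equation}\label{eq:hilb}
\#\{b\in\mathcal B:\|b\|\le d\}=O(d^{\,n-1}).
\end{equation}
Modulo $\cI$, each $\vartheta_p$ is a convergent $Q[\![\tau]\!]$-linear combination of the $\vartheta_b$.

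\emph{Step 3: a Gram determinant.} Let $\Gamma_d=\{p:\|p\|\le d\}$. Its cardinality $\gamma_d$ is at least a positive constant times $d^n$. Consider
\[
\Delta_d=\det\big(\Tr(\vartheta_p\vartheta_{-q})\big)_{p,q\in\Gamma_d}\in\Lambda[\![\tau]\!].
\]
By \eqref{eq:toric}, the matrix is diagonal modulo the $t_\alpha$, with entries $\tau^{\nu_p(A)+\nu_{-p}(A)}$. So there is a constant $C>0$ such that
\begin{equation}\label{eq:upper}
\ord_\tau\Delta_d\le Cd\,\gamma_d .
\end{equation}

Choose $\delta>0$ with $A-\delta D$ ample. A class contributing to $\Tr(\vartheta_b\vartheta_q)$ has intersection $\|b\|+\|q\|$ with $D$. This trace therefore has $\tau$-order at least $\delta\|b\|$. Expand each row of the matrix in terms of the $\vartheta_b$, $b\in\mathcal B$. Then $\Delta_d$ is a convergent $Q[\![\tau]\!]$-linear combination of determinants whose rows are indexed by $\gamma_d$ distinct elements of $\mathcal B$. For large $d$, \eqref{eq:hilb} shows that at least half of these elements satisfy $\|b\|>3Cd/\delta$. Hence $\ord_\tau\Delta_d\ge\frac32Cd\,\gamma_d$, contradicting \eqref{eq:upper}. So $\cI=0$.
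\end{proof}

\section{Mirror symmetry and Langlands dual cluster varieties}

\subsection{Comparison of structure constants}

\begin{theorem}\label{thm:main}
Let $\bS$ be a cluster datum, let $\lambda$ be generic, and let $(Y,D)$ be any model of $V_\lambda$. Then
\[
N^{\beta_Y(p,q;a)}_{p,\,q,\,p+q+u_a}=c(p,q;a)\qquad\text{for all }p,q\in L,\ a\in\NN^J,
\]
and all other invariants $N^\beta_{pqr}$ vanish. The cluster mirror family of $(Y,D)$ is therefore the formal spectrum of the theta algebra of $\foD_\bS$.
\end{theorem}

\begin{proof}
By \S\ref{sec:GS} we must show that $N_Y=c$. We may assume that $Y$ is adapted and that the $\lambda_i$ are algebraically independent. Let $\widetilde V$ and its standard model $X$ be as in \S\ref{sec:bundle}. Resolve the rational map $X\dashrightarrow Y$ by a smooth projective variety $Z\to X$, on which the exceptional divisors and the preimage of $D_X$ form an snc divisor. With this boundary $Z$ is a model of $\widetilde V$. After a log modification it is adapted.

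The array $N_Z$ is $Z$-effective by (GS1), hence $X$-effective by Lemma \ref{lem:push}. The array $\tilde c=N_X$ is also $X$-effective. The two have the same traces by Theorem \ref{thm:enum}. Proposition \ref{prop:unique}, applied on $X$, gives $N_Z=\tilde c$.

In particular $\tilde c$ is $Z$-effective. Lemmas \ref{lem:cover} and \ref{lem:push}, applied to $Z\to Y$, show that $c$ is $Y$-effective. The array $N_Y$ is $Y$-effective too, and has the same traces as $c$ by Theorem \ref{thm:enum}. Proposition \ref{prop:unique}, applied on $Y$, gives $N_Y=c$.
\end{proof}

\subsection{Mirrors to $\cX$ cluster varieties}
As in \cite[\S4.1.2]{AB}, set the frozen coefficients of $\cA_{\prin,\bs^\vee}$ equal to one, allow the unfrozen coefficients $t_i$ to vanish, and complete along the central torus. We denote the resulting formal degeneration of $\cA_{\bs^\vee}$ by $\widehat\cA_{\bs^\vee}\to\Spf\kk[\![t_i:i\in I]\!]$. The cluster theta functions $\vartheta_{(m,0)}$ form a topological basis of its functions \cite[Proposition 6.4]{GHKK}.

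\begin{theorem}\label{thm:X}
For every skew-symmetrizable seed $\bs$ and every model of $\cX_\bs$, the assignment $\vartheta_p\mapsto\vartheta_{(-p,0)}$ identifies the cluster mirror family with $\widehat\cA_{\bs^\vee}$. All the invariants $N^\beta_{pqr}$ are non-negative integers.
\end{theorem}

\begin{proof}
For the $\cX$ datum of Example \ref{ex:seeds}, the $w_i$ are primitive and linearly independent. So $J=I$ and Theorem \ref{thm:main} applies. Write exponents in the basis given by the initial cluster variables of $\bs^\vee$. The cluster scattering diagram of $\cA_{\prin,\bs^\vee}$ then has initial walls $((e_i^*,0)^\perp,\,1+z^{(v_i^\vee,e_i)})$, where $v_i^\vee$ is the $i$-th row of $-\epsilon^T$. Thus $v_i^\vee=-u_i$. Apply Lemma \ref{lem:cover} to the surjection $(m,m')\mapsto-m$, and write $t_i=z^{(0,e_i)}$. It shows that the $\vartheta_{(-p,0)}$ multiply by \eqref{eq:c}. The last assertion follows from \cite[Theorem 1.13]{GHKK}.
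\end{proof}

\subsection{Mirrors to $\cA$ cluster varieties}
Let $\widehat\cX_{\bs^\vee}$ be the corresponding formal completion, along the central torus of the initial chart, of the $\cX$ variety with principal coefficients \cite{BFMN}. Its ring of functions is $\kk[\ZZ^{\overline I}][\![t_i:i\in I]\!]$. Following \cite[\S5.3.2]{AB}, its theta basis is defined by the consistent diagram whose initial wall-crossings are
\begin{equation}\label{eq:Xwalls}
z^m\longmapsto z^m(1+t_iz^{e_i})^{\pm\sum_jm_j\epsilon^\vee_{ji}},\qquad \epsilon^\vee=-\epsilon^T,\quad i\in I .
\end{equation}

\begin{theorem}\label{thm:A}
Let $\bs$ be a skew-symmetrizable seed, and let $(Y,D)$ be one of the following:
\begin{enumerate}
\item any model of $\cA_\bs$, where $\bs$ has full rank;
\item any model of $\cA_{\bs,\lambda}$, where the $\lambda_i$ are algebraically independent over $\QQ$;
\item a standard model for the $\cA$ datum of $\bs$, with arbitrary $\lambda$.
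\end{enumerate}
Then the restriction of the cluster mirror family to $t_{(i,j)}=t_i$ is isomorphic to $\widehat\cX_{\bs^\vee}$, compatibly with the theta bases.
\end{theorem}

\begin{proof}
We have $N_Y=c$, by Theorem \ref{thm:main} in the first two cases and by Theorem \ref{thm:standard} in the third. Setting $t_{(i,j)}=t_i$ turns the initial walls of $\foD_\bS$ into $(w_i^\perp,(1+t_iz^{e_i})^{|w_i|})$. The primitive normal vector is $w_i/|w_i|$, and $\langle w_i,m\rangle=-\sum_jm_j\epsilon^\vee_{ji}$. So these walls give \eqref{eq:Xwalls}. The theorem follows from the uniqueness of consistent completions.
\end{proof}

\subsection{The Markov quiver}
Let $\bs$ be the seed with no frozen indices and
\[
\epsilon=\begin{pmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{pmatrix}.
\]
Every mutation replaces $\epsilon$ by $-\epsilon$, and the three exchange binomials are pairwise coprime. So $\bs$ is totally coprime, and a standard model $(X,D_X)$ with $\lambda=1$ is a model of $\cA_\bs$. Put
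\[
p=(0,-1,-1),\qquad q=(-1,0,-1),\qquad r=(1,1,1).
\]

\begin{theorem}\label{thm:markov}
For $(X,D_X)$, some invariant $N^\beta_{pqr}$ equals $1$. There is a model $(Y,D_Y)$ with $Y\setminus D_Y=X\setminus D_X$ for which $N^\beta_{pqr}=0$ for all $\beta$.
\end{theorem}

\begin{proof}
Here $J=\{1,2,3\}\times\{1,2\}$. Let $a_{(3,1)}=2$, and let the other five entries of $a$ be $1$. Then $u_a=(2,2,3)$ and $r=p+q+u_a$. By Theorem \ref{thm:standard}, the first assertion follows once we show that $c(p,q;a)=1$.

The $w_i$ vanish on $r$, so the datum covers one on $\overline L=\ZZ^3/\ZZ r$. The images of $p,q,r$ are $\bar e_1,\bar e_2,0$. By Lemma \ref{lem:cover} and Theorem \ref{thm:enum}, $c(p,q;a)=\#\,\cC(\bar e_1,\bar e_2;a)$, computed with algebraically independent coefficients $\lambda_i$. A model is the blow-up of $\PP^2$ at the two points $1+\lambda_iz^{w_i}=0$ on the $i$-th coordinate line, for $i=1,2,3$. Since $\lambda_1\lambda_2\lambda_3$ is transcendental, no three of the six points are collinear and they do not lie on a conic. So the model is a smooth cubic surface, and its boundary is a triangle of lines.

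The class to be counted meets the boundary lines with degrees $(1,1,0)$ and meets $E_\alpha$ with degree $a_\alpha$. It is $-K-E_{(3,1)}$, the class of the conics residual to the line $E_{(3,1)}$. One conic of this pencil passes through the generic point. It is smooth, and the three marked points fix its parametrization. The count is therefore $1$.

For the second assertion, consider the function
\[
\mu=\frac{z_1^2+z_2^2+z_3^2}{z_1z_2z_3}.
\]
Both $z_1$ and $z_2^2+z_3^2$ vanish to order one along $E_{(1,j)}$, and similarly for the other indices. So $\mu$ is regular on $X\setminus D_X$. Choose $Y\to X$, an isomorphism over the interior and with snc boundary, such that $\mu$ extends to a morphism $Y\to\PP^1$. The divisor $F=\mu^*(\infty)$ is nef and is supported on $D_Y$. For $m\in\ZZ^3$,
\[
\nu_m(F)=\max\big(0,\ m_1+m_2+m_3-2\min_im_i\big).
\]
Thus $\nu_p(F)=\nu_q(F)=0$ and $\nu_r(F)=1$. By (GS1), a class with $N^\beta_{pqr}\neq0$ would be effective and satisfy $\beta\cdot F=-1$. This is impossible.
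\end{proof}

Theorem \ref{thm:markov} concerns the algebras with their theta bases. We do not determine which $\cA$ varieties without full rank satisfy the conclusion of Theorem \ref{thm:A} for all models.

\end{document}
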